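\documentclass[a4paper,11pt]{amsart}

\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage[colorlinks=true, urlcolor=blue, linkcolor=blue, citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}

\numberwithin{equation}{section}

\title[A short proof of the time derivative estimate]{A short proof of the time derivative estimate for normalized parabolic $p$-Laplace equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lee and Yun recently showed that bounded viscosity solutions of the normalized parabolic $p$-Laplace equation, $1<p<\infty$, have a locally bounded time derivative. We give a short proof of their theorem by examining the maximum of one auxiliary function built from the solution itself. The proof needs no regularization, no Bernstein estimate, no theorem of sums and no iteration. The only regularity results it uses are the gradient estimate of Jin and Silvestre and the linear Schauder theory.
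\end{abstract}

\maketitle

\section{Introduction}
This paper gives a short proof of the interior Lipschitz estimate in time for the normalized parabolic $p$-Laplace equation
\begin{equation}\label{eq:main}
 u_t=\Delta_p^Nu\coloneqq\Delta u+(p-2)\frac{\langle D^2u\,Du,Du\rangle}{|Du|^2}
 \quad\text{in }Q_1,
\end{equation}
where $1<p<\infty$ and $Q_r\coloneqq B_r\times(-r^2,0]$.

The equation arises from tug-of-war games with noise \cite{MPR10,PS08} and in image processing \cite{Doe11}. It has the form $u_t=\operatorname{tr}(a(Du)D^2u)$ with
\begin{equation*}
 a(q)\coloneqq I+(p-2)\frac{q\otimes q}{|q|^2}\quad\text{for }q\neq0.
\end{equation*}
This matrix is uniformly elliptic, but for $p\neq2$ and $n\geq2$ it has no limit as $q\to0$. The difficulty in estimating $u_t$ therefore lies near the critical points of $u$.

Jin--Silvestre~\cite{JS17} proved that $Du$ is H\"older continuous with some exponent $\alpha\in(0,1)$, and that $u$ is H\"older continuous in time with exponent $(1+\alpha)/2$. For restricted ranges of $p$, square integrability and higher integrability of $u_t$ were obtained by H{\o}eg--Lindqvist~\cite{HL20} and Dong--Peng--Zhang--Zhou~\cite{DPZZ20}. Lee--Lian--Yun--Zhang~\cite{LLYZ25} bounded $u_t$ for the degenerate equations $u_t=|Du|^\gamma\Delta_p^Nu$ with $\gamma>0$. Lee--Yun~\cite{LY26} then settled the case $\gamma=0$, answering a question from \cite{HL20}. Their theorem, which we reprove in full, reads as follows.

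\begin{theorem}[{\cite[Theorem~1.1]{LY26}}]\label{thm:main}
Assume that $1<p<\infty$ and that $u\in C(Q_1)\cap L^\infty(Q_1)$ solves \eqref{eq:main} in the viscosity sense. There is a constant $C=C(n,p)$ such that
\begin{equation}\label{eq:lipschitz}
 |u(x,t)-u(x,s)|\leq C\|u\|_{L^\infty(Q_1)}|t-s|
 \quad\text{for all }(x,t),(x,s)\in Q_{1/2}.
\end{equation}
Consequently, $u$ is locally Lipschitz in time in $Q_1$, its weak derivative $u_t$ belongs to $L^\infty_{\mathrm{loc}}(Q_1)$, and $\|u_t\|_{L^\infty(Q_{1/2})}\leq C\|u\|_{L^\infty(Q_1)}$.
\end{theorem}

The proof in \cite{LY26} starts from regularized Cauchy--Dirichlet problems, with uniform interior and boundary estimates and a rate of convergence obtained from the theorem of sums. Two logarithmic Bernstein estimates, the estimate of \cite{JS17} and the Schauder estimate then give a recursion between different regularizations, which is iterated. Of these ingredients we keep only the estimate of \cite{JS17} and the Schauder theory.

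Here is an outline of our argument. Write $h=t-s>0$, let $N$ be large, and put $\beta=1/N$. For a large weight $A$ which blows up before the parabolic boundary is reached, we show that
\begin{equation*}
 \min\bigl\{u(x,t),\,u(y,t)+h^{1+\beta}\bigr\}-u(y,s)
 \leq hA(y,t)-2Nh^{1+\beta}+\frac{|x-y|^{N+2}}{h^N}.
\end{equation*}
The choice $x=y$ gives \eqref{eq:lipschitz}. If the inequality fails, we look at a point where it fails the most. There $|x-y|\leq h^{1-\beta}$, and there are two cases.

If the minimum equals its second entry, then $|Du|\geq h^{2\beta}$ somewhere between $x$ and $y$. By the Schauder estimate, $u(y,\cdot)$ is then nearly affine on $[s,t]$, and this is incompatible with the concave term $-2Nh^{1+\beta}$. Otherwise the truncation can be ignored. The definition of a viscosity solution then shows that $Du$ vanishes neither at $(x,t)$ nor at $(y,s)$, so the equation holds classically at both points. We subtract the two equations with slightly different weights. Since $u_t(x,t)$ is large, this produces a positive term that dominates all errors caused by $A$.

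Several of these ideas come from earlier work. The distinction between small and large gradients, and the comparison of $u_t$ with a difference quotient by means of \cite{JS17} and the Schauder estimate, are due to Lee--Yun~\cite{LY26}. Doubling the variables with a concave modulus is the method of Ishii--Lions~\cite{IL90}, and its use in place of a Bernstein computation goes back to Barles~\cite{Bar91}. Testing a matrix inequality with square roots of the coefficients is standard; see \cite{CIL92}.

The work closest to ours in method is that of Kim--Kim~\cite{KK26}, who bound $u_t$ for $u_t=|Du|^\gamma F(D^2u)$ and for the parabolic $p$-Laplace equation in divergence form. For the first equation they double both space and time, take a constrained maximum, and absorb the localization errors by a quadratic term in the matrix inequality. Step~4 of our proof is a version of that absorption. Their theorems do not cover \eqref{eq:main} for $p\neq2$, and their argument uses the theorem of sums and an iteration. What we add is the auxiliary function above, in which the truncation and the spatial penalty both depend on the variable $h$. It treats both regimes and all time scales in one maximization, and the two equations are compared only at points where they hold classically.

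\medskip

Section~\ref{sec:preliminaries} contains the definitions and the two results that we quote. Section~\ref{sec:large-gradient} deals with points where the gradient is not small, and Theorem~\ref{thm:main} is proved in Section~\ref{sec:time-estimates}.

\section{Preliminaries}\label{sec:preliminaries}

\begin{notation}
We write $Q_r(x_0,t_0)\coloneqq B_r(x_0)\times(t_0-r^2,t_0]$, and $\partial_pQ$ for the parabolic boundary of a cylinder $Q$. The symbols $D$ and $D^2$ denote spatial derivatives, and $\|\cdot\|$ is the Frobenius norm. A function $v$ belongs to $C^{2,1}(Q)$ if $v$, $Dv$, $D^2v$ and $v_t$ are continuous in $Q$; at the top of $Q$ the time derivative is one-sided. For $0<\alpha<1$,
\begin{equation*}
 [f]_{C^\alpha(Q)}\coloneqq\sup_{\substack{(x,t),(y,s)\in Q\\(x,t)\neq(y,s)}}
 \frac{|f(x,t)-f(y,s)|}{(|x-y|+|t-s|^{1/2})^\alpha}.
\end{equation*}
Unless stated otherwise, $C$ is a positive constant that depends only on $n$ and $p$ and may change from line to line.
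\end{notation}

We have $\lambda_pI\leq a(q)\leq\Lambda_pI$, where $\lambda_p\coloneqq\min\{1,p-1\}$ and $\Lambda_p\coloneqq\max\{1,p-1\}$, and
\begin{equation*}
 a(q)^{1/2}=I+\bigl(\sqrt{p-1}-1\bigr)\frac{q\otimes q}{|q|^2}.
\end{equation*}
Since $\bigl|q/|q|-q'/|q'|\bigr|\leq2|q-q'|/|q|$, it follows that
\begin{equation}\label{eq:coefficients}
 \|a(q)-a(q')\|+\|a(q)^{1/2}-a(q')^{1/2}\|\leq C\frac{|q-q'|}{|q|}
 \quad\text{for }q,q'\neq0.
\end{equation}
For a symmetric matrix $X$, let
\begin{equation*}
 F^*(q,X)\coloneqq\operatorname{tr}(a(q)X)\quad\text{if }q\neq0,
 \qquad F^*(0,X)\coloneqq\max_{|e|=1}\operatorname{tr}(a(e)X).
\end{equation*}
This is the upper semicontinuous envelope of the operator, and $F^*(q,X)\leq C\|X\|$. The following definition is the usual one and agrees with that of \cite{LY26}.

\begin{definition}[Viscosity solutions]\label{def:viscosity}
A function $u\in C(Q_1)$ is a viscosity subsolution of \eqref{eq:main} if $\psi_t\leq F^*(D\psi,D^2\psi)$ at every point of $B_1\times(-1,0)$ where $u-\psi$ has a local maximum, for every $C^2$ function $\psi$. It is a viscosity solution if both $u$ and $-u$ are subsolutions.
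\end{definition}

It is well known that test functions need only be of class $C^{2,1}$ and need only touch from the past. We recall the proof.

\begin{lemma}\label{lem:past}
Let $u$ be a viscosity subsolution, let $Q=Q_r(x_0,t_0)\subset Q_1$, and let $\psi\in C^{2,1}(Q)$. If $u-\psi$ attains its maximum over $Q$ at $(x_0,t_0)$, then $\psi_t\leq F^*(D\psi,D^2\psi)$ at $(x_0,t_0)$.
\end{lemma}

\begin{proof}
Translate $(x_0,t_0)$ to the origin. Let $P$ be the Taylor polynomial of $\psi$, of order two in $x$ and one in $t$, so that $\psi=P+o(|x|^2+|t|)$. For $\varepsilon>0$ put $P_\varepsilon\coloneqq P+\varepsilon(|x|^2-t)$. On a small closed cylinder $\overline Q_{r'}$, the function $u-P_\varepsilon$ has a strict maximum at the origin. Hence, for small $\gamma>0$, the function $u-P_\varepsilon-\gamma/|t|$ has a local maximum at a point with $t<0$, and this point tends to the origin as $\gamma\to0$. The term $\gamma/|t|$ is increasing in $t$, so $\partial_tP_\varepsilon\leq F^*(DP_\varepsilon,D^2P_\varepsilon)$ at that point. Let $\gamma\to0$ and then $\varepsilon\to0$, using the upper semicontinuity of $F^*$.
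\end{proof}

We quote two results. The first is stated in \cite{JS17} on $Q_{1/2}$; the version on $Q_{7/8}$ follows by scaling and covering.

\begin{theorem}[{Gradient estimate, \cite[Theorem~1.1]{JS17}}]\label{thm:gradient}
There are $\alpha\in(0,1)$ and $C_0>0$, depending only on $n$ and $p$, such that every viscosity solution $u$ of \eqref{eq:main} with $\|u\|_{L^\infty(Q_1)}\leq1$ is differentiable in $x$ in $Q_{7/8}$ and satisfies
\begin{equation*}
 \|Du\|_{L^\infty(Q_{7/8})}+[Du]_{C^\alpha(Q_{7/8})}\leq C_0.
\end{equation*}
\end{theorem}

The second belongs to the classical linear theory; see \cite[Chapter~3]{Fri64} or \cite[Chapters~IV and~V]{Lie96}.

\begin{theorem}[Schauder theory]\label{thm:schauder}
Let $Q=Q_\rho(x_0,t_0)$ and $0<\alpha<1$. Let $b$ be a symmetric matrix field on $Q$ with $\lambda_pI\leq b\leq\Lambda_pI$ and $\rho^\alpha[b]_{C^\alpha(Q)}\leq L$. For every $g\in C(\partial_pQ)$ there is $v\in C(\overline Q)\cap C^{2,1}(Q)$ with $v_t=\operatorname{tr}(bD^2v)$ in $Q$ and $v=g$ on $\partial_pQ$, and
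\begin{equation*}
 [v_t]_{C^\alpha(Q_{\rho/2}(x_0,t_0))}\leq C(n,p,\alpha,L)\,\rho^{-2-\alpha}\|g\|_{L^\infty(\partial_pQ)}.
\end{equation*}
\end{theorem}

\section{The large gradient regime}\label{sec:large-gradient}

From now on $u$ is a viscosity solution of \eqref{eq:main} with $\|u\|_{L^\infty(Q_1)}\leq1$. With $\alpha$ as in Theorem~\ref{thm:gradient}, we fix an integer $N=N(n,p)$ and an exponent $\beta$ by
\begin{equation}\label{eq:exponents}
 N>\frac{24}{\alpha^2}\quad\text{and}\quad\beta\coloneqq\frac1N.
\end{equation}

\begin{lemma}\label{lem:classical}
Suppose that $Q=Q_\rho(y,t)\subset Q_{7/8}$ and that $|Du|\geq\rho^\alpha$ in $Q$. Then $u\in C^{2,1}(Q)$, the equation holds pointwise in $Q$, and
\begin{equation}\label{eq:schauder}
 [u_t]_{C^\alpha(Q_{\rho/2}(y,t))}\leq C\rho^{-3}.
\end{equation}
In particular, if $(y,t)\in Q_{7/8}$ and $Du(y,t)\neq0$, then $u$ is a classical solution in $Q_\rho(y,t)$ for all small $\rho$.
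\end{lemma}

\begin{proof}
By \eqref{eq:coefficients} and Theorem~\ref{thm:gradient}, the matrix $b\coloneqq a(Du)$ satisfies $\rho^\alpha[b]_{C^\alpha(Q)}\leq C$. Let $v$ be given by Theorem~\ref{thm:schauder} with $g=u$. Since $\rho<1$, it suffices to show that $u=v$.

If $u>v$ somewhere, then for small $\varepsilon>0$ the function $u(x,\tau)-v(x,\tau)-\varepsilon(\tau-t+\rho^2)$ has a positive maximum over $\overline Q$, necessarily at a point of $Q$. At that point $Dv=Du\neq0$, so Lemma~\ref{lem:past} gives $v_t+\varepsilon\leq\operatorname{tr}(bD^2v)=v_t$, which is absurd. The same argument applies to $-u$ and $-v$. The last assertion follows from the continuity of $Du$.
\end{proof}

\begin{lemma}\label{lem:affine}
There is $h_0=h_0(n,p)>0$ with the following property. Let $(y,t)\in Q_{3/4}$ and $0<h\leq h_0$, and suppose that some $x$ satisfies
\begin{equation*}
 |x-y|\leq h^{1-\beta}\quad\text{and}\quad u(x,t)-u(y,t)\geq h^{1+\beta}.
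\end{equation*}
Then $u(y,\cdot)$ is differentiable at $s=t-h$, and
\begin{equation}\label{eq:affine}
 u(y,t)-u(y,s)\leq hu_t(y,s)+h^{1+\beta}.
\end{equation}
\end{lemma}

\begin{proof}
Put $\rho\coloneqq h^{\alpha/12}$. If $h_0$ is small, then $|x-y|\leq\rho<1/8$ and $h<\rho^2/4$; in particular $Q_\rho(y,t)\subset Q_{7/8}$. By the mean value theorem, $|Du(\cdot,t)|\geq h^{2\beta}$ at some point of the segment from $y$ to $x$. Since $\rho^\alpha=h^{\alpha^2/12}$ and $2\beta<\alpha^2/12$ by \eqref{eq:exponents}, Theorem~\ref{thm:gradient} gives, for small $h_0$,
\begin{equation*}
 |Du|\geq h^{2\beta}-C_0(3\rho)^\alpha\geq\rho^\alpha\quad\text{in }Q_\rho(y,t).
\end{equation*}
Thus Lemma~\ref{lem:classical} applies, and \eqref{eq:schauder} yields
\begin{equation*}
 u(y,t)-u(y,s)-hu_t(y,s)\leq C\rho^{-3}h^{1+\alpha/2}=Ch^{1+\alpha/4}.
\end{equation*}
As $\beta<\alpha/4$, the right-hand side is at most $h^{1+\beta}$ once $h_0$ is small enough.
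\end{proof}

\section{Lipschitz regularity in time}\label{sec:time-estimates}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Multiples of solutions are solutions, so we may assume $\|u\|_{L^\infty(Q_1)}\leq1$. Let $K\geq1$ be a large constant. The constants $C$ below do not depend on $K$, and each requirement that $K$ be large involves only $n$ and $p$. Define
\begin{equation*}
 \zeta(y,t)\coloneqq\frac9{16}+t-|y|^2,\qquad
 \Omega\coloneqq\{(y,t):t\leq0,\ \zeta(y,t)>0\},\qquad
 A\coloneqq\Bigl(\frac K\zeta\Bigr)^N\quad\text{in }\Omega.
\end{equation*}
Then $Q_{1/2}\subset\Omega\subset Q_{3/4}$ and $\zeta>1/16$ in $Q_{1/2}$. In $\Omega$ we have $\zeta<1$, and so
\begin{equation}\label{eq:weight}
 A\geq\frac K\zeta\geq K,\qquad
 |A_t|+|DA|\leq\frac{CA}\zeta,\qquad
 \|D^2A\|\leq\frac{CA}{\zeta^2}.
\end{equation}
On the set
\begin{equation*}
 \Sigma\coloneqq\bigl\{(x,y,t,s):x\in\overline B_{7/8},\ (y,t)\in\Omega,\ -3/4\leq s<t\bigr\}
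\end{equation*}
we write $h\coloneqq t-s\in(0,1)$ and consider
\begin{align*}
 \Phi(x,y,t,s)&\coloneqq hA(y,t)-2Nh^{1+\beta}+\frac{|x-y|^{N+2}}{h^N},\\
 W(x,y,t,s)&\coloneqq\min\bigl\{u(x,t),\,u(y,t)+h^{1+\beta}\bigr\}-u(y,s)-\Phi(x,y,t,s).
\end{align*}

We claim that $W\leq0$ in $\Sigma$ when $K$ is large. Granting this and taking $x=y$, we obtain
\begin{equation*}
 u(y,t)-u(y,s)\leq(16K)^N(t-s)\quad\text{for }(y,t),(y,s)\in Q_{1/2},\ s<t.
\end{equation*}
The same bound for $-u$ gives \eqref{eq:lipschitz}. The remaining assertions follow by applying \eqref{eq:lipschitz} to the solutions $u(x_0+rx,t_0+r^2t)$.

To prove the claim, suppose that $S\coloneqq\sup_\Sigma W>0$.

\smallskip\noindent\textit{Step 1: The maximum point.}
Everywhere in $\Sigma$,
\begin{equation}\label{eq:upper}
 W\leq u(y,t)-u(y,s)+(2N+1)h^{1+\beta}-hA(y,t).
\end{equation}
Hence $S$ is finite, and $hA\leq2N+3$ wherever $W>0$. On the set $\{W\geq S/2\}$, inequality \eqref{eq:upper} and the uniform continuity of $u$ on $\overline B_{7/8}\times[-3/4,0]$ keep $h$ away from zero. Therefore $A$ is bounded on this set, and $\zeta$ stays away from zero as well. So the set is compact, and $S$ is attained.

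From now on $(x,y,t,s)$ is a maximum point, and $A$, $\zeta$, $\Phi$ and their derivatives are evaluated there. Put $\delta\coloneqq|x-y|/h$. The inequality $W(x,y,t,s)\geq W(y,y,t,s)$ gives $|x-y|^{N+2}/h^N\leq h^{1+\beta}$. Since $(1-\beta)(N+2)\leq N+1+\beta$, we conclude that
\begin{equation}\label{eq:location}
 h\leq\frac CA\leq\frac CK,\qquad h\delta^{N+2}\leq1,\qquad |x-y|\leq h^{1-\beta}.
\end{equation}
For large $K$ it follows that $h\leq h_0$, $x\in B_{7/8}$ and $s>-3/4$. We may thus move $x$ and $y$ slightly in any direction, and decrease $t$ or $s$ slightly, without leaving $\Sigma$.

\smallskip\noindent\textit{Step 2: The truncation is not active.}
Suppose that $u(x,t)\geq u(y,t)+h^{1+\beta}$. By \eqref{eq:location}, Lemma~\ref{lem:affine} applies. If we increase $h$ while keeping $x$, $y$ and $t$ fixed, neither the minimum in $W$ nor the term $-|x-y|^{N+2}/h^N$ decreases. By maximality, the sum of the other terms, namely $-u(y,t-h)-hA+2Nh^{1+\beta}$, has a nonpositive derivative in $h$. As $N\beta=1$, this means that
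\begin{equation*}
 u_t(y,s)\leq A-(2N+2)h^\beta.
\end{equation*}
Together with \eqref{eq:upper} and \eqref{eq:affine}, this gives
\begin{equation*}
 S\leq hu_t(y,s)+(2N+2)h^{1+\beta}-hA\leq0,
\end{equation*}
a contradiction. Hence $u(x,t)<u(y,t)+h^{1+\beta}$, and by continuity
\begin{equation}\label{eq:untruncated}
 W(x',y',t',s')=u(x',t')-u(y',s')-\Phi(x',y',t',s')\quad\text{near }(x,y,t,s).
\end{equation}

\smallskip\noindent\textit{Step 3: Neither gradient vanishes.}
By \eqref{eq:weight} and \eqref{eq:location}, we have $h|A_t|\leq C/\zeta\leq CA/K$. So, for large $K$,
\begin{equation}\label{eq:time-slope}
 \Phi_t=A+hA_t-(2N+2)h^\beta-Nh\delta^{N+2}\geq A-\frac{CA}K-C\geq\frac A2.
\end{equation}
The Hessian of $z\mapsto|z|^{N+2}/h^N$ at $z=x-y$ has norm at most $C\delta^N$. By \eqref{eq:untruncated}, we may apply Lemma~\ref{lem:past} at $(x,t)$ with $\psi=\Phi(\cdot,y,\cdot,s)$, and we find $A/2\leq C\delta^N$. In particular $\delta>0$, and
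\begin{equation}\label{eq:kappa}
 \kappa\coloneqq\frac A{\delta^N}\leq C,\qquad \frac1\zeta=\frac{A^{1/N}}K\leq\frac{C\delta}K.
\end{equation}
The first-order conditions in $x$ and $y$ read
\begin{equation*}
 q_1\coloneqq Du(x,t)=(N+2)\delta^N(x-y),\qquad
 q_2\coloneqq Du(y,s)=q_1-hDA.
\end{equation*}
Thus $|q_1|=(N+2)h\delta^{N+1}>0$. From \eqref{eq:weight}, \eqref{eq:location} and \eqref{eq:kappa} we obtain the two error bounds
\begin{align}
 \frac{|q_1-q_2|}{|q_1|}&\leq\frac{CA}{\zeta\delta^{N+1}}\leq\frac{C\kappa}K,\label{eq:angle}\\
 h\bigl(|A_t|+\|D^2A\|\bigr)&\leq\frac{ChA}{\zeta^2}\leq\frac{C\kappa}{K^2}\,h\delta^{N+2}\leq\frac{C\kappa}K.\label{eq:cutoff}
\end{align}
For large $K$, the right-hand side of \eqref{eq:angle} is less than $1$, so $q_2\neq0$ too. By Lemma~\ref{lem:classical}, $u$ is a classical solution in small cylinders $Q_\rho(x,t)$ and $Q_\rho(y,s)$.

\smallskip\noindent\textit{Step 4: Subtracting the two equations.}
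We can now differentiate \eqref{eq:untruncated}. Decreasing $t$ alone, and then $t$ and $s$ by the same amount, we get
\begin{equation}\label{eq:first-order}
 u_t(x,t)\geq\Phi_t\geq\frac A2\quad\text{and}\quad u_t(x,t)-u_t(y,s)\geq hA_t.
\end{equation}
The second derivative of $W$ in a spatial direction $(\xi,\eta)\in\mathbb R^n\times\mathbb R^n$ is nonpositive, whence
\begin{equation}\label{eq:second-order}
 \langle D^2u(x,t)\xi,\xi\rangle-\langle D^2u(y,s)\eta,\eta\rangle
 \leq C\delta^N|\xi-\eta|^2+h\|D^2A\||\eta|^2.
\end{equation}
Let $\sigma>0$, let $e_1,\dots,e_n$ be the standard basis, and choose
\begin{equation*}
 \xi=(1+\sigma)\,a(q_1)^{1/2}e_i,\qquad \eta=a(q_2)^{1/2}e_i.
\end{equation*}
Then $|\eta|\leq C$, and $|\xi-\eta|\leq C(\sigma+\kappa/K)$ by \eqref{eq:coefficients} and \eqref{eq:angle}. Summing \eqref{eq:second-order} over $i$, and using \eqref{eq:cutoff} and the equation at both points, we obtain
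\begin{equation*}
 (1+\sigma)^2u_t(x,t)-u_t(y,s)\leq C\delta^N\Bigl(\sigma^2+\frac{\kappa^2}{K^2}\Bigr)+\frac{C\kappa}K.
\end{equation*}
By \eqref{eq:first-order} and \eqref{eq:cutoff}, the left-hand side is at least $\sigma A-C\kappa/K$. Finally, take $\sigma=\kappa/\sqrt K$. Since $\delta^N\kappa=A\geq1$, we arrive at
\begin{equation*}
 \frac{\kappa A}{\sqrt K}\leq\frac{C\kappa A}K,
\end{equation*}
which is false for $K>C^2$. This proves the claim, and with it the theorem.
\end{proof}

\begin{remark}[More general coefficients]
Let $a(q)$ be any symmetric, uniformly elliptic matrix which is positively homogeneous of degree zero and Lipschitz on the unit sphere. Then \eqref{eq:coefficients} still holds, because the square root is Lipschitz on uniformly positive matrices. If $u$ solves $u_t=\operatorname{tr}(a(Du)D^2u)$, then $-u$ solves the equation with coefficients $a(-q)$, which belong to the same class. Garofalo~\cite[Theorem~B]{Gar26} has recently extended Theorem~\ref{thm:gradient} to this class. With his result in place of Theorem~\ref{thm:gradient}, the same proof gives \eqref{eq:lipschitz} for these equations, with $C$ depending on $n$ and on the ellipticity and Lipschitz constants of $a$.
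\end{remark}

\end{document}
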